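\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\DFW}{\mathsf{DFW}}
\newcommand{\FW}{\mathsf{FW}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}

\title{Pay Your Debts on Time:\\
A Direct Proof for Markov Decision Processes\\ with Window Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Window objectives add deadlines to the mean-payoff and parity conditions.
Brihaye, Delgrange, Oualhadj and Randour settled the complexity and the memory
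requirements of their threshold probability problem in Markov decision
processes. Their proof goes through unfoldings, a zero-one law for
end-components, and the separate theories of window mean-payoff games and
window parity games.

We give a short proof of their theorem that needs none of these. An open window
is viewed as a debt, and a single recurrence computes the largest debt that can
be repaid from each state in a given time. The optimal probabilities, the
strategies and the complexity bounds all follow from this recurrence, for both
kinds of windows at once. The upper bounds use one outside fact: reachability in
Markov decision processes is solvable in polynomial time by memoryless
strategies.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Window objectives.}
The mean-payoff and parity conditions constrain a run only in the limit, so they
tolerate bad stretches of any length. Window objectives~\cite{CDRR15,BHR16} rule
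such stretches out. A window opens at every position. It closes when the weights
seen since then have a non-negative sum, or when the least priority seen since
then is even. One may ask that windows close within $\lambda$ steps from the
start ($\DFW$), from some point on ($\FW$), or from some point on for some
$\lambda$ ($\BW$).

\paragraph{Window objectives in MDPs.}
In a Markov decision process (MDP), the \emph{threshold probability problem} asks
whether a strategy can satisfy the objective with at least a given probability.
Brihaye, Delgrange, Oualhadj and Randour~\cite{BDOR20} established the results in
Table~\ref{tab}. The core of their work, which we call the main theorem, is the
solution of the prefix-independent objectives $\FW$ and $\BW$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{parity} & \multicolumn{2}{c|}{mean-payoff}\\
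 & complexity & memory & complexity & memory\\
\hline\hline
$\FW$ & $\PT$-complete & polynomial & $\PT$-complete & polynomial\\
$\BW$ & $\PT$-complete & none & $\NPcoNP$, MPG-hard & none\\
$\DFW$ & $\PT$-complete & polynomial &
  $\mathsf{EXPTIME}$, $\mathsf{PSPACE}$-hard & pseudo-polynomial\\
\hline
\end{tabular}
\caption{The results of~\cite{BDOR20}, all proved below. MPG stands for
mean-payoff games.}
\label{tab}
\end{table}

\paragraph{Example.}
Take a state $s$ of priority $1$ that either loops or moves to a state $t$ of
priority $0$, each with probability $1/2$. Every visit to $s$ carries a fixed
risk of missing the deadline. If $t$ leads back to $s$, the risk is taken
infinitely often and $\FW$ has probability zero. If $t$ is absorbing, $\FW$ holds
on exactly the runs that reach $t$, where no risk is left. This is the general
picture: up to a null set, winning requires reaching a state from which every
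deadline can be met surely.

\paragraph{Our contribution.}
We give a simpler proof of the main theorem (Thm.~\ref{thm:main}). We encode both
kinds of windows by a monotone update of an integer \emph{debt}. Let $c_k(s)$ be
the largest debt that can surely be repaid from $s$ within $k$ steps. Repeatedly
discarding the states where a new window cannot be closed within $\lambda$ steps
leaves a set $Z_\lambda$. The proof consists of three observations on the table
$(c_k(s))$.
\begin{enumerate}
\item Inside $Z_\lambda$, following the table with a countdown meets every
deadline. Outside, there is a fixed risk of missing one. So $\FW$ amounts to
reaching $Z_\lambda$ (Sect.~\ref{sec:fixed}).
\item Playing in each state the action that last increased its entry is a
memoryless strategy. It meets an explicit deadline $\Lambda$ that does not depend
on $\lambda$. So $\BW$ amounts to reaching $Z_\Lambda$
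(Lem.~\ref{lem:exists} and~\ref{lem:measure}).
\item A few local inequalities certify $Z_\Lambda$, which gives $\NPcoNP$
(Lem.~\ref{lem:cert}).
\end{enumerate}

\paragraph{Comments on the proof.}
The argument of~\cite{BDOR20} first unfolds the MDP to show that finite memory
suffices. It uses this to derive a zero-one law in end-components, classifies the
maximal end-components, and assembles the results. The classification and the
strategies are imported from~\cite{CDRR15} for mean-payoff and from~\cite{BHR16}
for parity. In the bounded case, these papers rely in turn on total-payoff games
and on finitary parity games~\cite{CHH09a}. Our proof of the main theorem has no
unfolding and no end-component. It also quotes no theorem about games, not even
determinacy: the game-theoretic part is proved in full, once for both settings.

\paragraph{Related work.}
The closest later work is by Doyen, Gaba and Guha~\cite{DGG25}. Following
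Chatterjee, Henzinger and Horn~\cite{CHH09b}, they reduce stochastic window
mean-payoff games to non-stochastic ones. Our repeated-trial argument
(Lem.~\ref{lem:outside} and Cor.~\ref{cor:null}) is in substance the one behind
their ``sure-almost-sure'' property, and the bound of $\lambda$ memory states for
mean-payoff is theirs. Their setting is more general. Their proof rests on the
game algorithms of~\cite{CDRR15} and passes through positive and almost-sure
winning regions before it reaches probabilities. Other questions on window
mean-payoff in MDPs are studied in~\cite{BGR19,GG26}.

Several other ingredients have known sources. For mean-payoff, the debt update is
Lindley's recursion~\cite{Lin52}, and the nested iteration defining $Z_\lambda$
is a form of the direct window algorithm of~\cite{CDRR15}. Playing the action of
last improvement is the parent-pointer idea of the Bellman--Ford algorithm, which
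was applied to min-cost reachability games in~\cite{BGHM15}. Progress measures
and capped iterations come from parity and energy games~\cite{Jur00,BCDGR11}.
What we add is the common treatment through debts, and the observation that this
one table then yields the whole theorem.

\paragraph{Outline.}
Sect.~\ref{sec:prelim} fixes notation and Sect.~\ref{sec:window} introduces
debts. Sect.~\ref{sec:fixed} and~\ref{sec:bounded} treat fixed and bounded
windows, and Sect.~\ref{sec:general} concludes the proof of the main theorem.
Sect.~\ref{sec:rest} proves the remaining entries of Table~\ref{tab}. It is not
needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov decision processes.}
An MDP has a finite set $S$ of $n$ states and a finite set $A$ of actions. Each
state $s$ has a non-empty set $A(s)$ of available actions. Each $a\in A(s)$ has a
rational distribution $\delta(s,a)$ on $S$, with support $\Post(s,a)$. We write
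$\delta_{\min}$ for the least positive transition probability. A \emph{run} is a
sequence $s_0a_0s_1a_1\ldots$ with $a_j\in A(s_j)$ and
$s_{j+1}\in\Post(s_j,a_j)$. A \emph{history} is a prefix of a run that ends in a
state. We let $\N=\{0,1,\ldots\}$ and $x^+=\max(x,0)$.

\paragraph{Strategies.}
A strategy $\sigma$ maps each history to a distribution on the available actions.
It is \emph{pure} if it never randomizes. It has \emph{$K$ memory states} if it is
implemented by a machine with $K$ states that draws the action according to the
current state and memory, and then updates the memory as a function of these two
and of the action. It is \emph{memoryless} if $K=1$. We write $\pr^\sigma_s$ for
the measure it induces on runs from $s$. It ensures a set of runs \emph{surely}
if this set contains every run consistent with $\sigma$. Finally, $\Diamond T$ is
the set of runs that visit $T\subseteq S$.

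\begin{fact}[{\cite[Sect.~10.6]{BK08}, \cite{Put94}}]\label{fact}
The maximum and the minimum of $\pr^\sigma_s[\Diamond T]$ over all strategies are
attained by pure memoryless strategies. These strategies and the exact values are
computable in polynomial time.
\end{fact}

\paragraph{Weights and priorities.}
In the \emph{mean-payoff setting} we are given weights $w\colon A\to\mathbb{Z}$,
and $W=\max|w|$. In the \emph{parity setting} we are given priorities
$p\colon S\to\{0,\ldots,d\}$ with $d\le n+1$, and \emph{we put $w=0$ and $W=0$}.
As in~\cite{BDOR20}, weights and probabilities are written in binary and the
window size $\lambda\geq 1$ in unary. Pseudo-polynomial means polynomial in the
input size and $W$.

\paragraph{Decision problem.}
Given an MDP, a state $s$, an objective $E$ and a rational $\alpha$, the
threshold probability problem asks whether $\pr^\sigma_s[E]\ge\alpha$ for some
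strategy $\sigma$.

\section{Window objectives}\label{sec:window}

\paragraph{Definitions.}
A run $s_0a_0s_1\ldots$ belongs to $\GW(\lambda)$ if there is $l<\lambda$ such
that
\begin{itemize}
\item (mean-payoff) $w(a_0)+\dots+w(a_l)\ge0$;
\item (parity) $p(s_l)$ is even and $p(s_l)<p(s_k)$ for all $k<l$.
\end{itemize}
A run belongs to $\DFW(\lambda)$ if all its suffixes are in $\GW(\lambda)$, and
to $\FW(\lambda)$ if one of its suffixes is in $\DFW(\lambda)$. Finally,
$\BW=\bigcup_{\lambda\ge1}\FW(\lambda)$.

\paragraph{Debts.}
To each $s\in S$ and $a\in A(s)$ we attach a map $f_{s,a}\colon\N\to\N$. For
mean-payoff, $f_{s,a}(x)=(x-w(a))^+$. For parity, with $r=d+1-p(s)\ge1$,
\[
f_{s,a}(x)=\begin{cases}
\max(x,r)&\text{if $p(s)$ is odd,}\\
0&\text{if $p(s)$ is even and $x\le r$,}\\
x&\text{if $p(s)$ is even and $x>r$.}
\end{cases}
\]
In both settings $f_{s,a}$ is non-decreasing, and
\begin{equation}\label{eq:f}
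f_{s,a}(x)>0\quad\Longrightarrow\quad f_{s,a}(x)\ge x-w(a).
\end{equation}
Along a run, the \emph{debt of the window opened at position $i$} is given by
$x^i_i=0$ and $x^i_{j+1}=f_{s_j,a_j}(x^i_j)$. The window \emph{closes} at the
first $j>i$ with $x^i_j=0$. It is \emph{bad} if $x^i_{i+1},\ldots,x^i_{i+\lambda}$
are all positive. We call $x^0$ the \emph{running debt}.

\begin{lem}\label{lem:debt}
The suffix starting at position $i$ is in $\GW(\lambda)$ if and only if the window
opened at $i$ is not bad. A run is in $\DFW(\lambda)$ if and only if its running
debt vanishes somewhere in $(i,i+\lambda]$ for every $i\ge0$.
\end{lem}
\begin{proof}
Until the window closes, its debt is minus the sum of the weights read, or $d+1$
minus the least priority read, which is then odd. So it closes exactly when the
sum becomes non-negative, or when an even priority below all earlier ones is
read. This is the first claim.

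By monotonicity, $x^i_j\le x^0_j$ for $j\geq i$, which gives the ``if'' part of
the second claim. Conversely, let $i'\le i$ be the last position with
$x^0_{i'}=0$. From there on $x^0$ equals $x^{i'}$, so it vanishes in
$(i',i'+\lambda]$. By the choice of $i'$, it does so after $i$.
\end{proof}

\section{Fixed case: pay on time}\label{sec:fixed}

\paragraph{The recurrence.}
Let $U\subseteq S$ and $g\colon S\to\{-1\}\cup\N$. An action $a\in A(s)$
\emph{covers} the debt $x\in\N$ at $s$, with respect to $(U,g)$, if
\[
t\in U\quad\text{and}\quad f_{s,a}(x)\le g(t)^+
\qquad\text{for all }t\in\Post(s,a).
\]
Let $(B_Ug)(s)$ be the largest debt covered by some action at $s$, or $-1$ if
there is none. The maximum exists because $f_{s,a}(x)\to\infty$ as $x\to\infty$.
Define
\[
c^U_0=-1,\qquad c^U_{k+1}=B_Uc^U_k .
\]
Since $B_Ug$ is monotone in $g$ and $U$, the function $c^U_k$ is non-decreasing
in $k$ and $U$.

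One application of $B_U$ takes polynomial time. For mean-payoff, $(B_Ug)(s)$ is
the maximum of $-1$ and of the numbers $w(a)+\min_{t\in\Post(s,a)}g(t)^+$ with
$\Post(s,a)\subseteq U$. In particular, $c^U_k\le kW$. For parity,
$f_{s,a}(x)=x$ when $x>d+1$. Hence $c_k^U\le d+1$, and we can try every $x$.

\paragraph{The safe region.}
Let $F_\lambda(U)=\{s\mid c^U_\lambda(s)\ge0\}$, and put $U_0=S$ and
$U_{m+1}=F_\lambda(U_m)$. As $F_\lambda$ is monotone, these sets decrease. Thus
\[
Z_\lambda:=U_n\quad\text{satisfies}\quad F_\lambda(Z_\lambda)=Z_\lambda .
\]
We write $c_k$ for $c_k^{Z_\lambda}$. When $c_k(s)\ge0$, let $b_k(s)$ be an action
that covers $c_k(s)$ at $s$ with respect to $(Z_\lambda,c_{k-1})$. By
monotonicity of $f$,
\begin{equation}\label{eq:step}
0\le x\le c_k(s),\ \ t\in\Post(s,b_k(s))
\quad\Longrightarrow\quad
t\in Z_\lambda,\ \ f_{s,b_k(s)}(x)\le c_{k-1}(t)^+ .
\end{equation}

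\begin{lem}\label{lem:inside}
There is a pure strategy with $\lambda$ memory states that, from every state of
$Z_\lambda$, stays in $Z_\lambda$ and surely ensures $\DFW(\lambda)$.
\end{lem}
\begin{proof}
The memory is a counter $k\in\{0,\ldots,\lambda-1\}$, initially $0$. In a state
$s\in Z_\lambda$, let $\ell=k$ if $c_k(s)\ge0$. Otherwise \emph{restart}: let
$\ell=\lambda$, and recall that $c_\lambda(s)\ge0$. Play $b_\ell(s)$ and set the
counter to $\ell-1$.

We claim that the running debt $x$ always satisfies $x\le c_k(s)^+$. This holds
initially. If it holds now, then $x=0$ in case of a restart, so
$x\le c_\ell(s)$ in either case. By~\eqref{eq:step}, the run stays in $Z_\lambda$
and the claim holds at the next step. Since $c_0=-1$, restarts are at most
$\lambda$ steps apart. The running debt vanishes at each of them, so
Lem.~\ref{lem:debt} applies.
\end{proof}

\begin{lem}\label{lem:outside}
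From a state outside $Z_\lambda$, under any strategy, the first $n\lambda$ steps
contain a bad window with probability at least
$\varepsilon=(\delta_{\min}/|A|)^{n\lambda}$.
\end{lem}
\begin{proof}
We show by induction on $m$ that from $s\notin U_m$, however the actions are
picked, we can pick the successors so that a bad window appears within $m\lambda$
steps. There is nothing to prove for $m=0$.

Let $s\notin U_{m+1}$ and write $U=U_m$. The window opened at $s$ has debt
$0>c^U_\lambda(s)$. Suppose that its debt $x$ exceeds $c^U_k(s')$ in the current
state $s'$, with $k\ge1$, and that action $a$ is picked. Then $a$ does not cover
$x$ with respect to $(U,c^U_{k-1})$. If $a$ has a successor outside $U$, we move
there and use the induction hypothesis. Otherwise we move to a successor $t$ with
$f_{s',a}(x)>c^U_{k-1}(t)^+$. The new debt is positive and exceeds
$c^U_{k-1}(t)$. If this second case occurs $\lambda$ times, the window is bad.
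This completes the induction.

Now take $m=n$, and always pick an action to which the strategy gives probability
at least $1/|A|$. The resulting history has probability at least $\varepsilon$.
\end{proof}

By these two lemmas, $Z_\lambda$ is exactly the set of states from which
$\DFW(\lambda)$ can be ensured surely.

\begin{cor}\label{cor:null}
For every strategy $\sigma$ and state $s$, we have
$\pr^\sigma_s[\FW(\lambda)\setminus\Diamond Z_\lambda]=0$.
\end{cor}
\begin{proof}
Fix a position $i$ and cut the run after $i$ into blocks of $n\lambda$ steps. Let
$E_{i,m}$ be the event that each of the first $m$ blocks starts outside
$Z_\lambda$ and contains no bad window. Conditioning on the history before the
last block, Lem.~\ref{lem:outside} gives
$\pr^\sigma_s[E_{i,m+1}]\le(1-\varepsilon)\,\pr^\sigma_s[E_{i,m}]$. So
$\bigcap_mE_{i,m}$ is null. Every run of
$\FW(\lambda)\setminus\Diamond Z_\lambda$ lies in this set for some $i$.
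\end{proof}

\section{Bounded case: no need to count}\label{sec:bounded}

We now remove the counter, at the price of a longer deadline. Let
\[
\Lambda=n(nW+1),
\]
so that $\Lambda=n$ in the parity setting.

\begin{defi}
A \emph{progress measure} on $U\subseteq S$ gives each $s\in U$ an action
$\sigma(s)\in A(s)$ and numbers $c(s),\tau(s)\in\N$ with the following property.
For all $s\in U$ and $t\in\Post(s,\sigma(s))$, we have $t\in U$, and
$y=f_{s,\sigma(s)}(c(s))$ satisfies
\[
y\le c(t),\qquad\text{and}\qquad y=c(t)>0\ \Longrightarrow\ \tau(t)<\tau(s).
\]
\end{defi}

\begin{lem}\label{lem:exists}
For every $\lambda$, there is a progress measure on $Z_\lambda$ with
$c=c_\lambda$ and $\tau\le\lambda$.
\end{lem}
\begin{proof}
Let $\tau(s)\geq 1$ be the least $k$ with $c_k(s)=c_\lambda(s)$, and let
$\sigma(s)=b_{\tau(s)}(s)$. By~\eqref{eq:step}, $t\in Z_\lambda$ and
$y\le c_{\tau(s)-1}(t)^+\le c(t)$. If $y=c(t)>0$, then $c_{\tau(s)-1}(t)=c(t)$,
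so $\tau(t)<\tau(s)$.
\end{proof}

\begin{lem}\label{lem:measure}
If $(\sigma,c,\tau)$ is a progress measure on $U$, then the memoryless strategy
$\sigma$ surely ensures $\DFW(\Lambda)$ from $U$. Consequently
$U\subseteq Z_\Lambda$, and $Z_\lambda\subseteq Z_\Lambda$ for every $\lambda$.
\end{lem}
\begin{proof}
A run from $U$ consistent with $\sigma$ stays in $U$, so it suffices to consider
the window opened at position $0$. Let $x_j$ be its debt and let
$y_j=f_{s_j,a_j}(c(s_j))$. Starting from $x_0=0\le c(s_0)$, monotonicity gives
$x_{j+1}\le y_j\le c(s_{j+1})$ for all $j$.

Suppose that $x_1,\ldots,x_k$ are positive. For $j<k$ we have $y_j>0$,
so~\eqref{eq:f} yields
\[
c(s_j)-w(a_j)\ \le\ y_j\ \le\ c(s_{j+1}),
\]
and the two ends are equal only if $\tau(s_{j+1})<\tau(s_j)$. Sum these
inequalities along any cycle within $s_0\ldots s_k$. Since $\tau$ cannot decrease
at every step of a cycle, the cycle has positive weight.

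For $j\le k$, let $z_j=-(w(a_0)+\dots+w(a_{j-1}))$. This is $x_j$ for mean-payoff
and $0$ for parity, so $z_j\ge0$. We have just seen that $z$ is strictly smaller
at each return to a state. Hence the pairs $(s_j,z_j)$ are distinct. Moreover,
$z$ can reach a new maximum only on a first visit to a state, and it grows by at
most $W$ per step, so $z_j\le nW$. Counting pairs gives $k+1\le\Lambda$, so the
window closes within $\Lambda$ steps.

The inclusions follow from Lem.~\ref{lem:outside} and Lem.~\ref{lem:exists}.
\end{proof}

For mean-payoff, $\Lambda$ may be exponential in the input size. The set
$Z_\Lambda$ nevertheless has a short certificate.

\begin{lem}\label{lem:cert}
In the mean-payoff setting, there is a nondeterministic polynomial-time procedure
that has a successful branch and outputs $Z_\Lambda$ on every successful branch.
\end{lem}
\begin{proof}
Let $K=\Lambda W$. Guess $g_0,\ldots,g_{n-1}\colon S\to\{-1,\ldots,K\}$, set
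$V_0=S$ and $V_{m+1}=\{s\mid g_m(s)\ge0\}$, and check that
\begin{equation}\label{eq:pre}
\min(K,B_{V_m}g_m)\le g_m\qquad\text{for all }m<n.
\end{equation}
Then guess and check a progress measure on $V_n$ with $c\le K$ and
$\tau\le\Lambda$, and output $V_n$. All these numbers have polynomially many
bits.

\emph{The output is correct.} For $k\le\Lambda$ we have $c^{V_m}_k\le K$,
so~\eqref{eq:pre} gives $c^{V_m}_k\le g_m$ by induction on $k$. Hence
$V_{m+1}\supseteq F_\Lambda(V_m)$ for all $m$, and so $V_n\supseteq Z_\Lambda$.
The progress measure gives $V_n\subseteq Z_\Lambda$ by Lem.~\ref{lem:measure}.

\emph{Some branch succeeds.} For $m=0,1,\ldots$ in turn, obtain $g_m$ by
iterating $g\mapsto\min(K,B_{V_m}g)$ from the constant $-1$. The iterates are
non-decreasing and bounded, so they stabilize within $\lambda=n(K+1)$ rounds.
Then~\eqref{eq:pre} holds, which implies $V_n\supseteq Z_\Lambda$ as above. Also
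$g_m\le c^{V_m}_\lambda$, so $V_{m+1}\subseteq F_\lambda(V_m)$ for all $m$, and
$V_n\subseteq Z_\lambda\subseteq Z_\Lambda$. Thus $V_n=Z_\Lambda$, and
Lem.~\ref{lem:exists} supplies the progress measure.
\end{proof}

\section{General MDPs}\label{sec:general}

\paragraph{Algorithm.}
Compute $Z=Z_\lambda$ for $\FW(\lambda)$, or $Z=Z_\Lambda$ for $\BW$. Return the
maximal probability of reaching $Z$.

\begin{thm}[Main theorem]\label{thm:main}
In both settings and for every state $s$,
\[
\max_\sigma\pr^\sigma_s[\FW(\lambda)]=\max_\sigma\pr^\sigma_s[\Diamond Z_\lambda],
\qquad
\max_\sigma\pr^\sigma_s[\BW]=\max_\sigma\pr^\sigma_s[\Diamond Z_\Lambda].
\]
The threshold probability problem is
\begin{enumerate}
\item[(a)] in $\PT$ for fixed window parity and mean-payoff objectives, with pure
optimal strategies that have $\lambda$ memory states and are computable in
polynomial time;
\item[(b)] in $\PT$ for bounded window parity objectives, with pure memoryless
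optimal strategies computable in polynomial time;
\item[(c)] in $\NPcoNP$ for bounded window mean-payoff objectives, with pure
memoryless optimal strategies computable in pseudo-polynomial time.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Correctness.} By Cor.~\ref{cor:null}, the set
$\FW(\lambda)\setminus\Diamond Z_\lambda$ is null under every strategy. Since
$Z_\lambda\subseteq Z_\Lambda$ for all $\lambda$, the set
$\BW\setminus\Diamond Z_\Lambda$ is contained in a countable union of such null
sets. So no strategy does better than the right-hand sides.

Conversely, outside $Z$ play a pure memoryless strategy that maximizes the
probability of reaching $Z$ (Fact~\ref{fact}). Inside $Z$, play the strategy of
Lem.~\ref{lem:inside} for $\FW(\lambda)$, with the counter kept at $0$ until $Z$
is entered. For $\BW$, play instead the memoryless strategy given by
Lem.~\ref{lem:exists} on $Z_\Lambda$, which wins by Lem.~\ref{lem:measure}. Every
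consistent run that reaches $Z$ satisfies the objective, so the right-hand sides
are attained.

\emph{Complexity.} The set $Z_\lambda$, the table $(c_k)_{k\le\lambda}$ and the
actions $b_k$ are obtained from $(n+1)\lambda$ applications of operators $B_U$.
With Fact~\ref{fact}, this proves~(a). Taking $\lambda=\Lambda$ proves~(b), where
$\Lambda=n$, and the pseudo-polynomial bound in~(c). Finally, run the procedure
of Lem.~\ref{lem:cert} and compute the maximal probability $\nu$ of reaching its
output. Accepting when $\nu\ge\alpha$ puts the problem in $\mathsf{NP}$.
Accepting when $\nu<\alpha$ puts its complement in $\mathsf{NP}$.
\end{proof}

\section{Direct objectives and lower bounds}\label{sec:rest}

\paragraph{Direct objectives.}
Here we keep the product construction of~\cite{BDOR20}, which debts allow us to
state once for both settings.

\begin{thm}\label{thm:direct}
For $\DFW(\lambda)$, the optimal probability and a pure optimal strategy are
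computable in polynomial time for parity, and in pseudo-polynomial time for
mean-payoff. The same bounds hold for the memory of the strategy.
\end{thm}
\begin{proof}
Extend each state $s$ to $(s,x,k)$, where $x$ is the running debt and $k<\lambda$
is the time since it last vanished, and add an absorbing state $\bot$. Let
$y=f_{s,a}(x)$. With probability $\delta(s,a)(t)$, action $a$ leads to $(t,0,0)$
if $y=0$, to $(t,y,k+1)$ if $y>0$ and $k+1<\lambda$, and to $\bot$ otherwise.
Starting from $x=k=0$, only debts up to $\lambda W$, or up to $d+1$, occur.

The pair $(x,k)$ is a function of the history. So, until $\bot$ is reached, the
two MDPs have the same strategies and the same probabilities. By
Lem.~\ref{lem:debt}, $\DFW(\lambda)$ holds exactly when $\bot$ is avoided. Apply
Fact~\ref{fact} to minimize the probability of $\Diamond\{\bot\}$, and use
$(x,k)$ as memory.
\end{proof}

\paragraph{Lower bounds.}
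We reduce from three problems.
\begin{itemize}
\item Evaluating a monotone Boolean circuit is $\PT$-hard~\cite{Gol77}.
\item Take an MDP with costs in $\N$, acyclic apart from an absorbing target, and
a budget $D\in\N$, with all numbers in binary. It is $\mathsf{PSPACE}$-hard to
decide whether the target can be reached at cost at most $D$ with probability at
least $\alpha$~\cite{HK15}. Subdividing transitions, we may put the costs on
actions.
\item A \emph{mean-payoff game} is, after subdividing edges, a weighted MDP in
which an opponent picks the successors. From an initial state $s_0$, either the
controller has a pure memoryless strategy under which all reachable cycles are
non-negative, or the opponent has one under which all reachable cycles are
negative~\cite{EM79}. The problem is to tell which.
\end{itemize}
Below, the example in~(b) is adapted from~\cite{BHR16,BDOR20}. The reduction
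in~(c) follows~\cite{BDOR20}, and the trade-off between payment and risk is
inspired by~\cite{HK15}. Resets like those in~(d) are used in~\cite{BGR19}.

\begin{thm}\label{thm:lower}
The following lower bounds hold for the threshold probability problem.
\begin{enumerate}
\item[(a)] It is $\PT$-hard for $\DFW$, $\FW$ and $\BW$, in both settings.
\item[(b)] For $\DFW(\lambda)$ and $\FW(\lambda)$, in both settings,
$\lambda-2$ memory states may be necessary in MDPs of size $O(\lambda^2)$.
\item[(c)] For direct fixed window mean-payoff it is $\mathsf{PSPACE}$-hard, even
in MDPs that are acyclic apart from absorbing states. Moreover, $2W$ memory
states may be necessary in MDPs with $O(\log W)$ states.
\item[(d)] For bounded window mean-payoff it is at least as hard as mean-payoff
games.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The states are the gates of a monotone circuit. The controller picks an
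argument of each \textsc{or} gate, chance picks an argument of each \textsc{and}
gate, and the inputs are absorbing. False inputs get priority $1$, or a loop of
weight $-1$. All other priorities or weights are $0$. Each window objective holds
exactly when the run ends in a true input. By induction on gates, this can be
achieved with probability $1$ exactly from the gates that evaluate to true.

(b) Let $k=\lambda-2\ge2$. The MDP repeats the following round. Chance moves to a
uniformly chosen state $q_i$, $1\le i\le k$, from which a path of $i$ steps leads
to a hub. There the controller picks $j\in\{1,\ldots,k\}$, and a path of $k+1-j$
steps leads to a state $r_j$. A path of $\lambda$ further steps ends the round.
For parity, let $p(q_i)=2i-1$ and $p(r_j)=2j-2$, and give priority $2k$ to all
other states. For mean-payoff, leaving $q_i$ has weight $-(k+1-i)$, leaving $r_j$
has weight $k+1-j$, and all other weights are $0$.

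Only a window opened at some $q_i$ can be bad. It closes within the round if and
only if $j\le i$, and then takes $i+k+2-j$ steps. So it is bad unless $j=i$.
Hence $k$ memory states suffice to win surely. With fewer, whatever the memory at
the start of a round, two values of $i$ lead to the same memory at the hub. For
one of them, $j\neq i$ with probability at least $1/2$. Each round thus has a bad
window with conditional probability at least $1/(2k)$. So $\FW(\lambda)$ and its
subset $\DFW(\lambda)$ have probability $0$.

(c) In the budget problem, negate all costs. Replace the loop on the target by an
action of weight $D$ that leads to a new absorbing state with a loop of weight
$0$. Let $\lambda$ be the number of states. If the total cost is at most $D$,
every window closes in time. Otherwise, the window opened at the first positive
cost never closes. This proves hardness.

For memory, consider two phases, and let $\lambda$ again be the number of states.
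In the first phase, for $i=0,\ldots,m-1$, a fair coin decides whether a weight
$-2^i$ is incurred. This creates a debt $X$ that is uniform in
$\{0,\ldots,2^m-1\}$. In the second phase, for $i=0,\ldots,m-1$, the controller
may collect a weight $2^i$. Doing so leads with probability $2^{i-m}$ to a sink
with a loop of weight $-1$. All other weights are $0$, and the second phase ends
in an absorbing state. A run wins if and only if it avoids the sink and collects
a total $Y\ge X$.

Collecting $Y$ avoids the sink with probability $\pi(Y)=\prod_i(1-2^{i-m})$,
where $i$ ranges over the bits set in $Y$. This is strictly decreasing in $Y$,
because
\[
\prod_{j<i}(1-2^{j-m})\ \ge\ 1-(2^i-1)2^{-m}\ >\ 1-2^{i-m}.
\]
The optimal probability is therefore
$2^{-m}\sum_X\pi(X)=\prod_{i<m}(1-2^{i-m-1})$. To attain it, for every $X$, the
choices made while the sink is avoided must spell $Y=X$ with probability $1$. The
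law of these choices depends only on the memory at the start of the second phase.
So $2^m=2W$ memory states are needed.

(d) Given a mean-payoff game with $n$ states, replace $w$ by $(n+1)w+1$.
Non-negative simple cycles become positive, and negative ones stay negative. Let
$W$ be the new largest absolute weight. Add a state $r$ whose only action has
weight $nW$ and leads to $s_0$. Make $r$ an extra successor of every other
action, and use uniform probabilities.

Suppose that the controller wins the game, and let it play its memoryless
strategy. A stretch of actions not taken at $r$ splits into a simple path and
positive simple cycles of the game. Its weight is thus at least $-nW$, and is
non-negative once its length exceeds a bound depending only on $n$ and $W$. So
every window closes within a bounded time, at the latest upon leaving $r$, and
$\BW$ holds surely.

Suppose that the opponent wins. From any state and against any strategy, it can
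move to $r$, then to $s_0$, and then drive the sum of the weights to $-\infty$.
The window opened at the last maximum of this sum never closes. By
Lem.~\ref{lem:inside}, every $Z_\lambda$ is empty. By Thm.~\ref{thm:main}, $\BW$
has probability $0$ under every strategy.
\end{proof}

\section{Limitations and perspectives}\label{sec:concl}

\paragraph{Other window objectives.}
Apart from running times, Sect.~\ref{sec:fixed} uses only that the maps $f_{s,a}$
are non-decreasing and unbounded. The reduction of $\FW(\lambda)$ to reachability
therefore holds, with $\lambda$ memory states, for any window condition defined
by such maps. The memoryless strategies of Sect.~\ref{sec:bounded} use more,
notably~\eqref{eq:f}.

\paragraph{What we do not address.}
The results of Table~\ref{tab} are reproved here and their complexity bounds are
unchanged. In particular, we leave the gap between $\mathsf{PSPACE}$ and
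$\mathsf{EXPTIME}$ for direct mean-payoff windows as it stands
in~\cite{BDOR20}. We do not treat the two-player stochastic games
of~\cite{DGG25}.

\end{document}
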